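\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\ka}{\kappa}
\newcommand{\fa}{\mathfrak a}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\sn}[1]{[\![#1]\!]}

\title[Vanishing shear modulus limit]{The Vanishing Shear Modulus Limit of Free-Boundary Incompressible Elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study an incompressible neo-Hookean solid with a free surface, under the natural traction condition, as its shear modulus $\ka$ tends to zero. For well-prepared data in any dimension, we prove that the motion exists on any time interval on which a given solution of the free-boundary Euler equations is smooth and stable, and that it converges to this solution. The motion has an expansion to all orders, with a boundary layer of width $\ka^{1/2}$ governed by a wave equation, and the optimal $L^2$ rate is $\ka^{3/4}$. With fixed surface tension no stability condition is needed. If the surface tension is $s\ka^2$ with $s\ge0$, stability means that $a>0$ and $b+2\sqrt{sa}>0$, where $a$ is the Taylor coefficient and $b$ is Biot's surface stiffness along the Euler flow. For $s>0$ this threshold is sharp: beyond it, the expansion is nonlinearly unstable.
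\end{abstract}

\maketitle

\section{Introduction}

A soft gel is a solid whose shear modulus is so small that inertia, gravity and capillarity dominate its motion. Its surface waves resemble those of a liquid \cite{ML}, and their linear dispersion relation becomes that of water waves when the modulus is set to zero \cite{Wakes}. An incompressible neo-Hookean solid of unit density and shear modulus $\ka>0$, occupying a moving domain $D(t)\subset\R^d$, $d\ge2$, obeys
\begin{equation}\label{eul}
\begin{cases}
\pa_tu+u\cdot\nabla u+\nabla p=\ka\Div(FF^T),\qquad \Div u=0&\text{in }D(t),\\
\pa_tF+u\cdot\nabla F=\nabla u\,F&\text{in }D(t).
\end{cases}
\end{equation}
Here $u$ is the velocity and $F$ is the deformation gradient. The surface $\Sigma(t)=\pa D(t)$ moves with the material, and the forces on it balance:
\begin{equation}\label{bc}
(-pI+\ka FF^T)n=-(\sigma H+\Phi)n\qquad\text{on }\Sigma(t).
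\end{equation}
In \eqref{bc}, $n$ is the outer unit normal, $H=\Div_\Sigma n$, and $\sigma\ge0$ is the surface tension. The given smooth function $\Phi$ on $\R^d$ is the potential of the body force. It has been absorbed into $p$, so the physical pressure is $p-\Phi$.

For $\ka=0$ these are the free-boundary Euler equations. In this paper we justify the limit $\ka\to0$. There are two obstacles. The $d-1$ tangential conditions in \eqref{bc} are lost in the limit, so a boundary layer forms. Moreover, a liquid can compress its surface by any amount at no cost, whereas a solid wrinkles under strong compression, however small $\ka$ is \cite{Biot}. To our knowledge, not even a short existence time independent of $\ka$ was known for \eqref{eul}--\eqref{bc}.

\subsection{Lagrangian formulation}
Let $\Omega$ be a bounded connected smooth domain, with boundary $\Gamma$ and outer normal $N$. Let $\eta(t):\Omega\to D(t)$ be the deformation, and put
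\[
q=p\circ\eta,\quad F=\nabla\eta,\quad J=\det F,\quad A=JF^{-T},\quad j=|AN|,\quad \beta=q-\Phi(\eta)-\sigma H .
\]
Then $AN=jn$, and \eqref{eul}--\eqref{bc} become
\begin{equation}\label{lag}
\begin{cases}
\eta_{tt}-\ka\Delta\eta+A\nabla q=0&\text{in }\Omega,\\
J-1=0&\text{in }\Omega,\\
\ka\pa_N\eta-\beta AN=0&\text{on }\Gamma.
\end{cases}
\end{equation}
We write $\cR(\eta,q)$ for the triple of left-hand sides. Throughout,
\[
\delta=\ka^{1/2},\qquad \sigma=\sigma_0+s\ka^2,\qquad \sigma_0\ge0\text{ and }s\ge0\text{ fixed}.
\]
An \emph{Euler flow} is a smooth solution $(X,P)$ of \eqref{lag} on $[0,T]\times\overline\Omega$ with $\ka=0$ and $\sigma=\sigma_0$, such that each $X(t)$ is an embedding. Its size and vorticity are arbitrary, and $X(0)$ need not be the identity. Nothing below changes if $\R^d$ is replaced by $\mathbb T^{d-1}\times\R$. By reflection, this includes periodic irrotational water waves over a flat bottom.

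\subsection{Main results}
Fix an Euler flow. On $[0,T]\times\Gamma$, let $j$ be its area stretch as above, and let $\lambda$ be the least singular value of the differential of $X(t)|_\Gamma$. Define
\begin{equation}\label{ab}
a=-\pa_n(p-\Phi)=n\cdot\big(X_{tt}+\nabla\Phi(X)\big),\qquad r=j\lambda,\qquad b=\frac{r^3+r^2+3r-1}{j^2(r+1)} .
\end{equation}
Thus $a$ is the Taylor coefficient. The cubic is the one found by Biot \cite{Biot}, and its positive root is $0.2956\ldots$. Our stability condition is
\begin{equation}\label{S}
\sigma_0>0,\qquad\text{or}\qquad \sigma_0=0,\quad a>0\ \text{ and }\ b+2\sqrt{sa}>0\ \text{ on }[0,T]\times\Gamma .
\end{equation}
The case $\sigma=0$ is included. If $X(0)$ is the identity, then $b=2$ at $t=0$.

Near $\Gamma$, let $z$ be the distance to $\Gamma$, let $x'$ be the nearest point of $\Gamma$, and let $Z=z/\delta$. We write
\[
f^\ka\sim\sum_k\delta^k\big(f_k(t,x)+\tilde f_k(t,x',Z)\big)
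\]
if, for all $m$ and $M$, every sufficiently long partial sum approximates $f^\ka$ within $O(\ka^M)$ in $C^m$. The profiles are smooth. The layer profiles $\tilde f_k$ decay rapidly as $Z\to\infty$ with all their derivatives, and are cut off outside a fixed neighborhood of $\Gamma$.

Smooth data $(\eta_0,v_0)$ for $(\eta,\eta_t)$ are \emph{compatible} if they are the initial values of a smooth pair $(\eta,q)$ for which $\cR(\eta,q)$ vanishes to infinite order at $t=0$. This is necessary for a smooth solution to exist. A family of compatible data is \emph{admissible} if $\eta_0^\ka-X(0)$ and $v_0^\ka-X_t(0)$ have expansions as above which start at $k=1$.

\begin{theorem}\label{main}
Let $(X,P)$ be an Euler flow on $[0,T]$ satisfying \eqref{S}. Then admissible families exist. For every admissible family and all small $\ka$, the system \eqref{lag} has a unique smooth solution on the whole interval $[0,T]$ with these data. Each $\eta^\ka(t)$ is an embedding, and
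\begin{equation}\label{exp}
\eta^\ka\sim X+\sum_{k\ge1}\delta^k\big(X_k+Y_k(t,x',Z)\big),\qquad
q^\ka\sim P+\sum_{k\ge1}\delta^k\big(P_k+Q_k(t,x',Z)\big),
\end{equation}
with profiles that depend only on the expansion of the data. In particular, $(\eta^\ka,\eta^\ka_t,q^\ka)=(X,X_t,P)+O(\ka^{1/2})$ uniformly, and $\nabla\eta^\ka$ and $\nabla\eta_t^\ka$ stay bounded.
\end{theorem}

The first layer profile is a shear wave sent into the body by its surface. Let $\Pi=I-n\otimes n$, evaluated on the Euler flow.

\begin{corollary}\label{rate}
In Theorem \ref{main},
\begin{equation}\label{Y1}
n\cdot Y_1=0,\qquad \Pi\big(\pa_t^2-\pa_Z^2+\nabla^2p\big)Y_1=0,\qquad \pa_ZY_1|_{Z=0}=\Pi\pa_NX .
\end{equation}
Suppose that $(\eta_0^\ka,v_0^\ka)=(X,X_t)(0)+o(\ka^{1/2})$ in $L^2$; such admissible families exist. Then the free surfaces are at Hausdorff distance $O(\ka)$ from those of the Euler flow, and
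\[
\sup_{[0,T]}\big(\|\eta^\ka-X\|_{L^2}+\|\eta^\ka_t-X_t\|_{L^2}\big)\le C\ka^{3/4}.
\]
Unless $\Pi\pa_NX\equiv0$, the left side is also at least $c\ka^{3/4}$, and $\nabla\eta^\ka$ does not converge uniformly to $\nabla X$.
\end{corollary}

By Theorem \ref{main}, admissible families with the same expansion give solutions that differ by less than any power of $\ka$. This fails on the other side of the threshold.

\begin{theorem}\label{inst}
Let $\sigma_0=0$, $s>0$ and $a>0$, and suppose that $b+2\sqrt{sa}<0$ at some point of $\{0\}\times\Gamma$. Then there are a number $M$, times $0<T_\ka\le C\ka^{1/2}|\log\ka|^2$, and two admissible families with the same expansion, whose solutions $\eta^\ka,\hat\eta^\ka$ exist on $[0,T_\ka]$ and satisfy, for all small $\ka$,
\[
\|(\eta^\ka-\hat\eta^\ka)(T_\ka)\|_{L^2}+\|(\eta_t^\ka-\hat\eta_t^\ka)(T_\ka)\|_{L^2}\ge\ka^M .
\]
\end{theorem}

Both regimes occur along a single flow. Let $\Omega$ be the unit disc, $\Phi=\sigma_0=0$, and $X=(\alpha x_1,x_2/\alpha)$, where $\alpha(0)=1$ and $\alpha'=(1+\alpha^{-4})^{-1/2}$. This is an Euler flow with $P=\alpha'^2(1-|x|^2)/(1+\alpha^4)$ and $a>0$. At $x=(1,0)$ we have $j=\lambda=1/\alpha$, so $a\to0$ and $b\to-\infty$ as $t\to\infty$. For every $s$, the threshold is crossed in finite time.

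Theorem \ref{inst} concerns the expansion, and does not exclude convergence in a weaker sense. We make no claim at the threshold itself, or when $s=0$ and $b<0$.

\subsection{Strategy of the proof}
We first build an approximate solution whose error is smaller than any power of $\ka$. To correct it, we can afford negative powers of $\ka$ in multiplicative constants, but not in the growth rate of the linearized system. That rate is governed by the second variation of the potential energy, whose main part is
\begin{equation}\label{heur}
\ka\int_\Omega|\nabla\xi|^2+\int_\Sigma\Big(a\xi_n^2+\sigma|\nabla_\Sigma\xi_n|^2+2\ka j^{-2}\xi_\tau\cdot\nabla_\Sigma\xi_n\Big).
\end{equation}
Here $\xi_n$ and $\xi_\tau$ are the normal and tangential parts of the displacement. The last term has no sign and is as large as the first. For $d=2$ and fixed $\ka,\sigma>0$, Gu and Lei \cite{GL} showed that the corresponding boundary integral in the energy identity is a time derivative, up to lower-order terms, and that surface tension controls it. They also recovered normal derivatives from the elastic term. We use both techniques.

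When $\sigma=s\ka^2$, surface tension alone no longer controls this term. We localize at the scale of the layer, which costs only a bounded multiple of $\|\xi\|_{L^2}^2$, and minimize \eqref{heur} at a fixed surface frequency $k$. The minimum is
\[
\big(a+b\ka|k|+s\ka^2|k|^2\big)|\hat\xi_n|^2,
\]
and this gives \eqref{S}. The critical wavelength $\ka$ is much shorter than the width of the layer, so only the boundary value of $\nabla\eta$ matters. The layer changes this value by an amount of order one, after which it is determined by $X|_\Gamma$. This is why $b$ involves only the stretching of the surface.

Tangential derivatives grow at the same rate as the basic energy. Normal derivatives cost powers of $\ka^{-1}$, but they are estimated after Gronwall's inequality has been applied. A Nash--Moser iteration with an exponential weight in time then gives exact solutions, in the stable and in the unstable case.

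\subsection{Related results}
For the local theory of the free-boundary Euler equations we refer to Wu \cite{Wu}, Lindblad \cite{L1,L2}, and Coutand and Shkoller \cite{CS}. These equations were obtained as the inviscid limit of the Navier--Stokes equations, on a short time interval, by Masmoudi and Rousset \cite{MR}, and with surface tension by Wang and Xin \cite{WX}. Those results allow data of finite conormal regularity. Their layer is parabolic, as is the weak layer expanded by Iftimie and Sueur \cite{IS} for a wall with slip. System \eqref{lag} has no dissipation.

At fixed modulus, the traction problem was studied by Ebin and Simanca \cite{ES} without surface tension. With surface tension, \cite{GL} proves local well-posedness and the inviscid limit in two dimensions. The estimates there rely on the modulus being of order one. Other works, such as \cite{HW,Xu}, impose $F^Tn=0$ on the surface. This forces $\det F=0$ there and removes the tangential conditions that create our layer. Boundary layer equations for elastic fluids at a rigid wall are studied in \cite{RW,LWXZ}.

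The static instability of a compressed half-space is due to Biot \cite{Biot}; see \cite{Mora} for its modification by capillarity in soft solids. Our contribution here is to show that the static criterion decides a nonlinear singular limit along a general flow. The passage from accurate approximate solutions to exact ones goes back to Gu\`es \cite{Gues}, and was combined with Nash--Moser iteration by Texier and Zumbrun \cite{TZ}. Theorem \ref{inst} is an instability of the type introduced by Grenier \cite{Gr}.

\subsection{Outline of the paper}
Sections 2 and 3 contain the notation and the compatibility conditions. Section 4 collects preliminary linear results. The approximate solution is constructed in Section 5, and the system linearized around it is estimated in Section 6. The main results are proved in Section 7.

\section{Notation}

We always take $\ka$ small. The constants $c,C>0$ are independent of $\ka$. We write $f\lesssim g$ for $f\le C\ka^{-C}g$, where $C$ may depend on the orders of the norms, but not on the parameters $I,\Lambda,\theta$ below. A family is $O(\ka^\infty)$ if it is $O(\ka^M)$ in $C^m$ for all $m,M$. The profiles of such a family vanish, as one sees by evaluating the leading term first at fixed $x\in\Omega$ and then at fixed $Z$.

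The norm and inner product of $L^2(\Omega)$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and the norm of $L^2(\Gamma)$ is $|\cdot|_\Gamma$. We put $\nabla_\eta=F^{-T}\nabla$ and $\II=\nabla_\Sigma n$. Fix finitely many smooth vector fields on $\overline\Omega$ which are tangent to $\Gamma$, span $\R^d$ at interior points, and include fields spanning the tangent spaces of the level sets of $z$ near $\Gamma$. The symbol $\bp$ denotes $\pa_t$ or one of these fields.

Let $I=[t_1,t_2]$ have length at most $T+1$, and let $\Lambda\ge1$. A function on $I$ is \emph{causal} if it vanishes to infinite order at $t_1$; we extend it by zero to earlier times. For $\theta\ge1$, set
\[
\sn{u}_{m,\theta}=\sum_{|\alpha|\le m}\theta^{-|\alpha|}\big\|e^{\Lambda(t_2-t)}\pa_{t,x}^\alpha u\big\|_{L^2(I\times\Omega)},\qquad \sn u_m=\sn u_{m,1},
\]
and likewise on $\Gamma$. The weight is at least one, so the Sobolev embeddings hold for causal functions with uniform constants.

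Extend $u$ in $x$ and convolve it with $\theta^{d+1}\varrho(\theta t,\theta x)$, where $\varrho\in C_c^\infty(\{t>0\})$ has integral one and vanishing moments of orders $1,\dots,m_0$. The result $S_\theta u$ is causal. It uses only earlier values of $u$, where the weight is larger. Hence, uniformly in $I$ and $\Lambda$,
\begin{equation}\label{smooth}
\sn{S_\theta u}_m\le C\theta^{m-k}\sn u_k\quad(k\le m),\qquad
\sn{u-S_\theta u}_k\le C\theta^{k-m}\sn u_m\quad(k\le m\le m_0).
\end{equation}
Since $m_0$ is arbitrary, the usual interpolation inequalities hold for these norms with uniform constants.

\section{The compatibility conditions}

Since $A^TF=JI$, the boundary condition in \eqref{lag} is equivalent, when $J=1$, to the two conditions
\begin{align}
\pa_i\eta\cdot\pa_N\eta&=0\qquad(1\le i\le d-1),\label{tan}\\
\beta&=\ka j^{-2},\label{nor}
\end{align}
where the $\pa_i$ are coordinate derivatives along $\Gamma$ (compare \cite{GL}). Together they give $\pa_N\eta=n/j$.

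\begin{lemma}\label{jets}
The interior equations of \eqref{lag} and \eqref{nor} determine the Taylor series of $(\eta,q)$ at $t=0$ from $(\eta_0,v_0)$. Moreover, suppose that two families of pairs satisfy these equations up to errors whose Taylor coefficients at $t=0$ are $O(\ka^\infty)$. If their data both differ by $O(\ka^\infty)$ from one admissible family, then their Taylor coefficients differ by $O(\ka^\infty)$.
\end{lemma}

\begin{proof}
Suppose that $\pa_t^i\eta(0)$ for $i\le l+1$ and $\pa_t^iq(0)$ for $i<l$ are known. Up to known terms, $\pa_t^{l+2}J$ equals $\Div(A^T\pa_t^{l+2}\eta)$, and $\pa_t^{l+2}\eta$ equals $-A\nabla\pa_t^lq$. Thus $\Div(A^TA\nabla\pa_t^lq)$ is known at $t=0$, and \eqref{nor} gives Dirichlet data. This determines $\pa_t^lq(0)$, and then $\pa_t^{l+2}\eta(0)$. For admissible data, $A^TA$ is uniformly positive and each of its derivatives is $\lesssim1$. So each step is Lipschitz between suitable Sobolev spaces with constant $\lesssim1$.
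\end{proof}

Compatibility therefore means that $J=1$ and $J_t=0$ at $t=0$, and that this Taylor series also satisfies \eqref{tan}.

\section{Preliminaries}

\subsection{The linearized system}
Let $(\eta,q)$ be any smooth pair with $J>0$, not necessarily a solution. For a variation $(\xi,\dot q)$, put
\[
\zeta=A^T\xi,\qquad G=A^{-T},\qquad \pi=\dot q-\xi\cdot\nabla_\eta q,\qquad \tilde a=-n\cdot\big(\nabla_\eta q-\nabla\Phi(\eta)\big).
\]
Thus $\xi=G\zeta$ and $\zeta\cdot N=j\xi_n$, and $\pi$ is Alinhac's good unknown \cite{Al}. The variations of $J$ and $\nabla_\eta q$ are $\Div\zeta$ and $\nabla_\eta\pi+(\nabla_\eta^2q)\xi$. Those of $H$ and $AN$ are
\[
-(\Delta_\Sigma+|\II|^2)\xi_n+\xi_\tau\cdot\nabla_\Sigma H\quad\text{and}\quad
j\big[(\Div_\Sigma\xi_\tau+H\xi_n)n-\nabla_\Sigma\xi_n+\II\,\xi_\tau\big].
\]
Hence the linearized system $\cR'(\eta,q)(\xi,\dot q)=f=(f_1,f_2,f_3)$ reads
\begin{equation}\label{lin}
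\begin{cases}
\xi_{tt}-\ka\Delta\xi+A\nabla\pi+J(\nabla^2_\eta q)\xi=f_1-f_2\nabla_\eta q,\qquad \Div\zeta=f_2,\\[2pt]
\ka\pa_N\xi-j\big[\pi+(\sigma\Delta_\Sigma+\sigma|\II|^2+\beta H-\tilde a)\xi_n+\Div_\Sigma(\beta\xi_\tau)\big]n
+j\beta(\nabla_\Sigma\xi_n-\II\,\xi_\tau)=f_3 .
\end{cases}
\end{equation}
One reduces to $f_2=0$ by subtracting $\nabla\Delta_D^{-1}f_2$ from $\zeta$, where $\Delta_D$ is the Dirichlet Laplacian. In that case, multiplying by $\varphi=G\psi$ and integrating by parts in $\Omega$ and on $\Sigma$ gives the weak form
\begin{equation}\label{weak}
\big((G\zeta)_{tt},G\psi\big)+\fa(\zeta,\psi)-(\pi,\Div\psi)=(f_1,G\psi)+\int_\Gamma f_3\cdot G\psi ,
\end{equation}
where $\fa$ is the symmetric form
\begin{equation}\label{form}
\begin{split}
\fa(\zeta,\psi)={}&\int_\Omega\Big(\ka\nabla\xi:\nabla\varphi+J\nabla_\eta^2q(\xi,\varphi)\Big)
+\int_\Sigma\Big(\sigma\nabla_\Sigma\xi_n\cdot\nabla_\Sigma\varphi_n+(\tilde a-\sigma|\II|^2-\beta H)\xi_n\varphi_n\Big)\\
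&+\int_\Sigma\beta\Big(\xi_\tau\cdot\nabla_\Sigma\varphi_n+\varphi_\tau\cdot\nabla_\Sigma\xi_n-\II(\xi_\tau,\varphi_\tau)\Big).
\end{split}
\end{equation}
We use the norm
\[
\|\zeta\|_V^2=\|\zeta\|^2+\ka\|\nabla\zeta\|^2+|\zeta\cdot N|_\Gamma^2+\sigma|\nabla_\Gamma(\zeta\cdot N)|_\Gamma^2 .
\]
For $\ka>0$, let $\mathcal W$ be the space of all fields with finite norm. Let $V$ be the space of divergence-free fields with finite norm. It does not depend on $t$. It also makes sense for $\ka=0$, since the normal trace of a divergence-free field is bounded in $H^{-1/2}(\Gamma)$ by $C\|\zeta\|$. By interpolation, for every $\epsilon>0$,
\begin{equation}\label{ntrace}
|\zeta\cdot N|_\Gamma^2\le\epsilon|\nabla_\Gamma(\zeta\cdot N)|_\Gamma^2+C_\epsilon\|\zeta\|^2\qquad\text{if }\Div\zeta=0 .
\end{equation}

\subsection{The basic energy estimate}

\begin{lemma}\label{abs}
Let $G$ be a smooth matrix field and $\fa(t)$ a smooth family of symmetric forms on $V$. Suppose that $G,G^{-1},G_t,G_{tt},\fa,\fa_t$ are bounded by $C_0$, and that for $\zeta\in V$ and $t\in I$
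\begin{equation}\label{G}
\fa(\zeta,\zeta)+\Lambda^2\|G\zeta\|^2\ge-C_0\Lambda^{-1}\|\zeta\|_V^2,\qquad
\fa(\zeta,\zeta)+2\Lambda^2\|G\zeta\|^2\ge C_0^{-1}\|\zeta\|_V^2 .
\end{equation}
For causal $g\in C^\infty(I;L^2)$ and $h\in C^\infty(I;V')$, the equation
\[
\big((G\zeta)_{tt},G\psi\big)+\fa(\zeta,\psi)=(g,\psi)+\langle h,\psi\rangle\qquad(\psi\in V)
\]
has a unique causal solution $\zeta\in C^\infty(I;V)$. With $C=C(C_0,T)$,
\begin{equation}\label{energy}
\cN(\zeta)(t):=\|\zeta_t\|+\Lambda\|\zeta\|+\|\zeta\|_V\le C\int_{t_1}^te^{\Lambda(t-t')}\big(\|g\|+\|h_t\|_{V'}\big)\,dt'.
\end{equation}
\end{lemma}

\begin{proof}
Let $E=\|G\zeta_t\|^2+\fa(\zeta,\zeta)+2\Lambda^2\|G\zeta\|^2$. By \eqref{G}, $E$ is comparable to $\cN(\zeta)^2$, and
\[
4\Lambda^2|(G\zeta,G\zeta_t)|\le2\Lambda\big(\|G\zeta_t\|^2+\Lambda^2\|G\zeta\|^2\big)\le(2\Lambda+C)E .
\]
Taking $\psi=\zeta_t$ therefore gives
\[
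\frac d{dt}\big(E-2\langle h,\zeta\rangle\big)\le(2\Lambda+C)E+C\big(\|g\|+\|h_t\|_{V'}\big)E^{1/2}.
\]
Multiply by $e^{-2\Lambda t}$ and integrate. Since $h(t_1)=0$, both $e^{-\Lambda t}\|h(t)\|_{V'}$ and $\int_{t_1}^t\Lambda e^{-\Lambda t'}\|h\|_{V'}$ are at most $\int_{t_1}^te^{-\Lambda t'}\|h_t\|_{V'}$. Gronwall's inequality yields \eqref{energy}.

The function $\pa_t^k\zeta$ solves an equation of the same form. The additional contributions to $\|g\|+\|h_t\|_{V'}$ are bounded by a multiple of $\sum_{i\le k}\cN(\pa_t^i\zeta)$, so all time derivatives can be estimated. These estimates hold for Galerkin approximations, which proves existence.
\end{proof}

\subsection{The linearized Euler equations}
Let $L^0$ be the operator \eqref{lin} at $(X,P)$, with $\ka=0$, $\sigma=\sigma_0$ and $\beta=0$. The case $\sigma_0=0$ of the next lemma goes back to Lindblad \cite{L1}.

\begin{lemma}\label{lineul}
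Assume that $\sigma_0>0$ or $a>0$. If $f$ is smooth and causal and $f_3$ is parallel to $n$, then $L^0(\xi,\dot q)=f$ has a unique smooth causal solution.
\end{lemma}

\begin{proof}
We may assume $f_2=0$. Condition \eqref{G} holds with a large constant $\Lambda$, by \eqref{ntrace} if $\sigma_0>0$ and by $a>0$ otherwise. Lemma \ref{abs} gives $\zeta\in C^\infty(I;V)$. Testing with $\psi\cdot N=0$ gives $\pi\in C^\infty(I;H^1)$ satisfying the interior equation. After adding a function of $t$ to $\pi$, general $\psi\in V$ give
\[
\pi=a\xi_n-\sigma_0(\Delta_\Sigma+|\II|^2)\xi_n-f_3\cdot n/j\qquad\text{on }\Gamma.
\]

Suppose that $\zeta\in C^\infty(I;H^k)$ for some $k\ge0$. Then $\pi\in C^\infty(I;H^{k+1})$. The boundary equation gives $\zeta\cdot N\in C^\infty(I;H^{k+1/2}(\Gamma))$, by ellipticity or by $a>0$. Write $\zeta=\zeta^\flat+\nabla\phi$, with $\phi$ harmonic and $\zeta^\flat\cdot N=0$. Then $\nabla\phi\in C^\infty(I;H^{k+1})$.

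Multiply the interior equation by $G^{-1}$, and project it onto the divergence-free fields tangent to $\Gamma$, orthogonally for $(G\,\cdot,G\,\cdot)$. This removes $\pi$. The projection is given by a Neumann problem, so it is bounded on each Sobolev space and smooth in $t$. We obtain a linear second-order ordinary differential equation for $\zeta^\flat$, with bounded operator coefficients and a source in $C^\infty(I;H^{k+1})$. Thus $\zeta\in C^\infty(I;H^{k+1})$, and the lemma follows by induction.
\end{proof}

\subsection{A half-space inequality}
Let $\sigma=s\ka^2$. Let $a,j>0$ be constants, and let $B$ be a positive definite matrix of size $d-1$ with least eigenvalue $\lambda^2$. Define $r$ and $b$ by \eqref{ab}. For a field $v=(v',v_d)$ on $\{(y',z):z>0\}$, put
\[
\mathfrak q(v)=\ka\int_{z>0}\Big(j^{-2}|\pa_zv|^2+\sum_{i,l<d}B_{il}\pa_iv\cdot\pa_lv\Big)
+\int_{z=0}\Big(av_d^2+\sigma|\nabla'v_d|^2-2\ka j^{-2}v'\cdot\nabla'v_d\Big).
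\]

\begin{lemma}\label{half}
If $b+2\sqrt{sa}>0$, then, locally uniformly in $(a,j,B)$,
\[
\mathfrak q(v)\ge c\ka\int_{z>0}|\nabla v|^2+c\int_{z=0}\big(v_d^2+\sigma|\nabla'v_d|^2\big)-C\ka\int_{z>0}|\Div v|^2 .
\]
\end{lemma}

\begin{proof}
Take the Fourier transform in $y'$ and fix a frequency $k\ne0$. Solve $\pa_z\phi+|k|\phi=\widehat{\Div v}$ with $\phi(0)=0$. The field $(-ik\phi/|k|,\phi)$ has the same divergence as $\hat v$ and vanishes at $z=0$. Its gradient is bounded in $L^2$ by a multiple of that divergence. By subtracting it, we may assume $\Div v=0$.

The component of $\hat v'$ orthogonal to $k$ enters only the positive bulk term, so we discard it. Write $\hat v_d=w(|k|z)$, so that $-ik\cdot\hat v'=|k|w'$. Put $r_k=j(Bk\cdot k)^{1/2}/|k|\ge r$. The contribution of $k$ to $\mathfrak q$ is
\[
\ka|k|j^{-2}\big(\mathcal I-2\operatorname{Re}w'(0)\bar w(0)\big)+(a+\sigma|k|^2)|w(0)|^2,\quad
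\mathcal I=\int_0^\infty\big(|w''|^2+(1+r_k^2)|w'|^2+r_k^2|w|^2\big).
\]
Let $\mathcal Dw=w''+(1+r_k)w'+r_kw$. Expanding the square and integrating by parts, we find
\begin{equation}\label{I}
\mathcal I=\int_0^\infty|\mathcal Dw|^2+(1+r_k)|w'(0)|^2+r_k(1+r_k)|w(0)|^2+2r_k\operatorname{Re}w'(0)\bar w(0).
\end{equation}
With $K=\ka|k|$, the contribution therefore equals
\begin{equation}\label{square}
\frac K{j^2}\bigg[\int_0^\infty|\mathcal Dw|^2+(1+r_k)\Big|w'(0)+\frac{r_k-1}{r_k+1}w(0)\Big|^2\bigg]+(a+b_kK+sK^2)|w(0)|^2,
\end{equation}
where $b_k$ is \eqref{ab} with $r_k$ in place of $r$. That expression increases with $r$, so $b_k\ge b$. The hypothesis gives $a+b_kK+sK^2\ge c(1+K+sK^2)$ for $K\ge0$. By \eqref{I}, the quantity \eqref{square} then also controls $K\mathcal I$. Integration in $k$ finishes the proof.
\end{proof}

\section{The approximate solution}

In this section we assume only that $\sigma_0>0$ or $a>0$. Series of the form \eqref{exp} can be inserted into \eqref{lag}. Whenever an interior function multiplies a layer profile, we replace it by its Taylor series in $z=\delta Z$. A \emph{formal solution} is a series for which every coefficient of the result vanishes.

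\begin{proposition}\label{formal}
There is a formal solution on $[0,T]$. Given an admissible family, there is one whose initial values are the expansions of the data, and it depends only on these expansions.
\end{proposition}

\begin{proof}
We use the boundary condition in the form \eqref{tan}--\eqref{nor}. In the layer we use the momentum equation in the form
\[
F^T(\eta_{tt}-\delta^2\Delta\eta)+\nabla q=0,
\]
which is equivalent when $J=1$, and we work in the coordinates $(x',z)$. Let $*$ denote any expression that involves only $(X,P)$ and profiles of index less than $k$. The layer parts of $J=1$ and of the $z$ component of the momentum equation, at order $\delta^{k-1}$, are
\begin{equation}\label{p1}
n\cdot\pa_ZY_k=*,\qquad \pa_ZQ_k+X_{tt}\cdot\pa_ZY_k=* .
\end{equation}
Here $X$ and $n$ are evaluated on $\Gamma$. The layer parts of the other components at order $\delta^k$, and \eqref{tan} at order $\delta^{k-1}$, are
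\begin{gather}
\pa_iX\cdot(\pa_t^2-\pa_Z^2)Y_k+X_{tt}\cdot\pa_iY_k+\pa_iQ_k=*,\label{p2}\\
\pa_iX\cdot\pa_ZY_k|_{Z=0}=* .\label{p3}
\end{gather}
These equations are linear even for $k=1$, because $J$ and $F$ are of degree one in $\pa_z\eta$. For $k=1$ the right sides of \eqref{p1} and \eqref{p2} vanish, and that of \eqref{p3} is $\pa_iX\cdot\pa_NX$. Finally, the interior parts of the equations and \eqref{nor}, at order $\delta^k$, give
\begin{equation}\label{p4}
L^0(X_k,P_k)=f^{(k)} .
\end{equation}
The source depends on earlier profiles and on the traces of $Y_k,Q_k$, and its third component is parallel to $n$.

Integration of \eqref{p1} from $Z=\infty$ determines $n\cdot Y_k$ and $Q_k+X_{tt}\cdot Y_k$. Write $\Pi Y_k=\sum_iy^i\pa_iX$ and eliminate $Q_k$ from \eqref{p2}. The terms containing $\pa_iY_k$ cancel, and we obtain
\begin{equation}\label{wave}
y_{tt}-y_{ZZ}+B_1y_t+B_0y=*,\qquad y_Z|_{Z=0}=*,
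\end{equation}
with smooth matrices $B_0(t,x')$ and $B_1(t,x')$. This is a wave system on a half-line, in which $x'$ is a parameter. For causal sources it has a unique smooth causal solution, and energy estimates with weights $(1+Z)^l$ give rapid decay. We then solve \eqref{p4} by Lemma \ref{lineul}. If the sources are not causal, we first extend them and the coefficients to slightly negative times and cut the sources off there. Induction on $k$ proves the first assertion.

Now let admissible data be given. We first solve \eqref{p1}, \eqref{p2} and \eqref{p4} for all $k$ as Taylor series at $t=0$, with the prescribed values of $X_k,Y_k$ and of their first time derivatives. The constraints on these values hold because the data satisfy $J=1$ and $J_t=0$. The remaining coefficients are given by \eqref{p1}, by the differential equation in \eqref{wave}, and by Dirichlet problems as in Lemma \ref{jets}.

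Sum these series in $t$ and in $\delta$ by Borel's lemma. By Lemma \ref{jets}, the Taylor coefficients of the sum differ by $O(\ka^\infty)$ from those determined by the data. The latter satisfy \eqref{tan}. Hence \eqref{p3} also holds as an identity of Taylor series. We now repeat the induction. At step $k$ we choose profiles with the Taylor series just found. They satisfy \eqref{p1}--\eqref{p4} up to causal errors, which we remove by causal corrections. Only the expansions of the data enter this construction.
\end{proof}

Extend $(X,P)$ and the profiles smoothly to negative times, and let $U^a=(\eta,q)$ be a Borel sum of a formal solution. Each coefficient of the residual vanishes for $t\ge0$, so
\begin{equation}\label{res}
\cR(U^a)=O(\ka^\infty)\qquad\text{on }[-\delta,T].
\end{equation}
If admissible data are given, Lemma \ref{jets} and Borel's lemma let us change $U^a$ by $O(\ka^\infty)$ so that it has exactly the Taylor series determined by the data. Then $\cR(U^a)$ is causal on $[0,T]$.

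For every $\alpha$, the approximate solution satisfies
\begin{equation}\label{bulk}
\big|\bp^\alpha\big(F,\,F^{-1},\,\delta\nabla F,\,\nabla^2_\eta q\big)\big|\le C_\alpha .
\end{equation}
Only the last bound needs a comment, since $\nabla^2q$ can be of size $\delta^{-1}$. By \eqref{res}, $\nabla_\eta q=-\eta_{tt}+\delta^2\Delta\eta+O(\ka^\infty)$. The layer part of the right side starts at order $\delta$, so its gradient is bounded with all tangential derivatives. On $\Gamma$ we have, in every $C^m$,
\begin{equation}\label{bdry}
\eta=X+O(\delta),\quad \tilde a=a+O(\delta),\quad \beta=\ka j^{-2}+O(\ka^\infty),\quad \pa_N\eta=n/j+O(\ka^\infty),
\end{equation}
where $n$ and $j$ are those of $\eta$. In particular $\eta(t)$ agrees on $\Gamma$ with an embedding close to $X(t)$. Since $J>0$, counting preimages by the degree shows that $\eta(t)$ is itself an embedding.

\section{Estimates for the linearized system}

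\subsection{Coercivity independent of the modulus}
In this subsection $\fa$ and $G$ are taken at $U^a$. We use the trace inequalities
\begin{equation}\label{trace}
|\zeta|_\Gamma^2\le C\|\zeta\|\,\|\zeta\|_{H^1}\le C\delta^{-1}\|\zeta\|_V^2,\qquad
\Big|\int_\Sigma\beta\,\xi_\tau\cdot\nabla_\Sigma\varphi_n\Big|\le C\ka\|\zeta\|_{H^1}\|\psi\|_{H^1}.
\end{equation}
The second follows from the duality of $H^{1/2}$ and $H^{-1/2}$. By \eqref{bulk}--\eqref{trace}, $\fa$ and its time derivatives are bounded on $\mathcal W$ uniformly in $\ka$.

\begin{proposition}\label{garding}
Let $t\in[-\delta,T]$.

(i) If \eqref{S} holds, then $\fa(\zeta,\zeta)\ge c\|\zeta\|_V^2-C\|\zeta\|^2$ for $\zeta\in V$.

(ii) Under the hypotheses of Theorem \ref{inst}, $\fa(\zeta,\zeta)\ge c\|\zeta\|_V^2-C\ka^{-1}\|\zeta\|^2$ for $\zeta\in V$. At $t=-\delta$ there is a nonzero $\zeta\in V$ with $\fa(\zeta,\zeta)\le-c\ka^{-1}\|\zeta\|^2$.
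\end{proposition}

\begin{proof}
The Hessian term in \eqref{form} is $O(\|\zeta\|^2)$. The terms $\beta H\xi_n^2$ and $\beta\,\II(\xi_\tau,\xi_\tau)$ contribute $O(\delta)\|\zeta\|_V^2$. If $\sigma>0$, then
\[
\Big|2\int_\Sigma\beta\,\xi_\tau\cdot\nabla_\Sigma\xi_n\Big|\le\frac\sigma2\int_\Sigma|\nabla_\Sigma\xi_n|^2+\frac{C\ka^2}\sigma|\zeta|_\Gamma^2 .
\]
With \eqref{ntrace} and \eqref{trace}, this proves (i) for $\sigma_0>0$. It also proves the first part of (ii), since $|\zeta|_\Gamma^2\le\epsilon\ka\|\nabla\zeta\|^2+C_\epsilon\ka^{-1}\|\zeta\|^2$.

Let now $\sigma_0=0$. Regard $\xi$ as a field on $D=\eta(t,\Omega)$, where it is divergence-free exactly when $\zeta$ is. We write $\fa[\xi]=\fa(\zeta,\zeta)$, and let $\|\xi\|_V$ be the analogue on $D$ of $\|\zeta\|_V$. The two norms are uniformly equivalent by \eqref{bulk} and \eqref{bdry}. The elastic term is
\[
\ka\int_D\sum_{i,l}\mathsf C_{il}\,\pa_i\xi\cdot\pa_l\xi,\qquad \mathsf C=FF^T/J .
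\]
The matrix $\mathsf C$ is uniformly positive and $|\nabla\mathsf C|\le C/\delta$. By \eqref{bdry}, on $\Sigma$ it equals $B\oplus j^{-2}+O(\delta)$ in the splitting into tangential and normal directions. Here the eigenvalues of $B$ are the squares of the singular values of the differential of $X|_\Gamma$.

Near a point $y_0\in\Sigma$, choose orthonormal coordinates centered at $y_0$ in which $D=\{y_d<\gamma(y')\}$ and $\nabla\gamma(0)=0$. The function $\gamma$ is smooth uniformly in $\ka$. Put
\[
z=\gamma(y')-y_d,\qquad v=(\xi',\ \nabla\gamma\cdot\xi'-\xi_d).
\]
This change preserves volume and divergence, and $v_d=-(1+|\nabla\gamma|^2)^{1/2}\xi_n$ on $\Sigma$. Let $\mathfrak q$ be the half-space form with the values of $a,j,B$ for the Euler flow at the corresponding point. If $\xi$ is supported within distance $\rho\delta$ of $y_0$, with $\rho\le1$, then
\begin{equation}\label{freeze}
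|\fa[\xi]-\mathfrak q(v)|\le C(\rho+\delta)\|\xi\|_V^2+C\|\xi\|^2 .
\end{equation}
Indeed, on the support $\mathsf C$ differs from its frozen value by $O(\rho+\delta)$. The other coefficients differ from theirs by functions $e=O(\delta)$ with bounded gradient. In the mixed boundary term such an error costs
\[
C\ka\|ev\|_{H^1}\|v\|_{H^1}\le C\ka\big(\delta\|\nabla v\|+\|v\|\big)\|v\|_{H^1}\le C\delta\|\xi\|_V^2 .
\]
Terms in which a derivative falls on the change of variables are also $O(\delta)\|\xi\|_V^2$.

Take a partition of unity $\sum\chi_l^2=1$ on $\overline D$ with bounded overlap and $|\nabla\chi_l|\le C/(\rho\delta)$. We require each $\chi_l$ either to vanish on $\Sigma$ or to be supported in a ball of radius $\rho\delta$ centered on $\Sigma$. Since $\sum\chi_l\nabla\chi_l=0$ and $\sigma/\delta^2=s\ka$,
\[
\sum_l\fa[\chi_l\xi]=\fa[\xi]+O(\rho^{-2})\big(\|\xi\|^2+\ka\|\xi\|_V^2\big),\qquad \sum_l\|\chi_l\xi\|_V^2\ge\|\xi\|_V^2 .
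\]
If $\Div\xi=0$, then also $\ka\sum\|\Div(\chi_l\xi)\|^2\le C\rho^{-2}\|\xi\|^2$. For the interior pieces we use the positivity of $\mathsf C$. For the boundary pieces we use Lemma \ref{half} and \eqref{freeze}. Choosing first $\rho$ and then $\ka$ small proves (i).

For the last claim, work at the point where $b+2\sqrt{sa}<0$. Choose $K>0$ with $a+bK+sK^2<0$, and a unit eigenvector $\omega$ of $B$ with eigenvalue $\lambda^2$. Let $w$ be the real, exponentially decaying function with $w(0)=1$ for which the bracket in \eqref{square} vanishes, with $r_k=r$. Put $k=K\omega/\ka$ and $R=\ka^{3/4}$. With a cutoff $\chi$ supported in the unit ball and $\chi(0)=1$, set
\[
v=(\omega\,\pa_z\Theta,\ -\omega\cdot\nabla'\Theta),\qquad \Theta=|k|^{-1}\chi(y'/R,z/R)\,w(|k|z)\sin(k\cdot y').
\]
This field is divergence-free. Since $R|k|\to\infty$, formula \eqref{square} gives
\[
\mathfrak q(v)=R^{d-1}\big(c_\chi(a+bK+sK^2)+o(1)\big),\qquad c_\chi>0 .
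\]
Also $\|\xi\|_V^2\le CR^{d-1}$ and $\|\xi\|^2\le C\ka R^{d-1}$. The claim follows from \eqref{freeze} with $\rho=\ka^{1/4}$.
\end{proof}

\subsection{High-order estimates}
We now make the following assumption.
\begin{equation}\label{H}
I\subset[-\delta,T],\quad 1\le\Lambda\le\ka^{-1},\quad\text{and \eqref{G} holds at $U^a$ with $C_0$ independent of $\ka$.}
\end{equation}
Under \eqref{S}, it holds with a constant $\Lambda$ by Proposition \ref{garding}. Write $L_U=\cR'(U^a+U)$ and $\ell=d+11$.

\begin{proposition}\label{tame}
Assume \eqref{H}. Let $U$ and $f$ be smooth and causal, with $\sn U_\ell\le\ka^3$. Then $L_UW=f$ has a unique smooth causal solution, and for every $m$
\begin{equation}\label{tameest}
\sn W_m\lesssim\sn f_{m+\ell}+\sn U_{m+\ell}\sn f_0 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $m$ and define $\theta\ge1$ by $\theta^{m+6}=1+\ka^{-3}\sn U_{m+\ell}$. By Sobolev embedding and interpolation,
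\begin{equation}\label{theta}
\|U\|_{C^{4+l}}\le C\ka^3\theta^l\qquad(0\le l\le m+6).
\end{equation}
Replacing $U^a$ by $U^a+U$ changes $\fa$, $\fa_t$ and $\Lambda^2\|G\cdot\|^2$ by $O(\ka)$ as forms on $\mathcal W$. So Lemma \ref{abs} still applies with uniform constants. Assume first that $f_2=0$. The lemma gives $\zeta\in C^\infty(I;V)$ satisfying \eqref{weak} for $\psi\in V$.

The map $\Div:\mathcal W\to L^2$ has a bounded right inverse, obtained from the Neumann problem with constant boundary data. Hence there is a unique $\pi\in C^\infty(I;L^2)$ for which \eqref{weak} holds for all $\psi\in\mathcal W$.

\emph{Step 1: tangential derivatives.} Let $\Psi_h$ be the flow of a field tangent to $\Gamma$. The map
\[
\psi\mapsto(\operatorname{cof}\nabla\Psi_h)^T\,\psi\circ\Psi_h
\]
preserves $\mathcal W$ and $V$. Together with $\pi\mapsto\pi\circ\Psi_h$, it preserves $(\pi,\Div\psi)$. In this step $\bp$ acts on $\zeta$ as the generator of this map, which differs from the componentwise derivative by a term of order zero. Changing variables by these maps and differentiating in $h$ gives Leibniz' rule for \eqref{weak}, in which only tangential derivatives fall on the coefficients. Lemma \ref{abs}, applied to difference quotients in $h$, shows that every $\bp^\alpha\zeta$ belongs to $C^\infty(I;V)$.

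The bounds for the forms in \eqref{weak} involve at most three derivatives of $U$. By \eqref{bulk}, \eqref{bdry} and \eqref{theta}, their tangential derivatives of order $1\le l\le m+2$ are therefore bounded by $C\theta^{l-1}$, with $C$ independent of $\ka$. For the inertial terms this is a bound on $L^2$, and for $\fa$ it is a bound on $\mathcal W$.

Put $\zeta_\alpha=\theta^{-|\alpha|}\bp^\alpha\zeta$. In the equation for $\zeta_\alpha$, each commutator is a form of size $C/\theta$ applied to some $\zeta_\gamma$ with $|\gamma|<|\alpha|$, or to its time derivatives. We place the inertial commutators in $g$ and those of $\fa$ in $h$. The factor $1/\theta$ pays for the extra time derivative in $\pa_t^2\zeta_\gamma$ and in $h_t$. So the commutators contribute at most $C\sum_{|\gamma|\le|\alpha|}\cN(\zeta_\gamma)$ to $\|g\|+\|h_t\|_{V'}$. We place $f_1$ in $g$ and $f_3$ in $h$. By \eqref{energy} and Gronwall's inequality,
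\begin{equation}\label{tang}
\sum_{|\alpha|\le m+1}\sup_Ie^{\Lambda(t_2-t)}\cN(\zeta_\alpha)\lesssim\theta\sn f_{m+2,\theta}.
\end{equation}

\emph{Step 2: the pressure.} In the differentiated form of \eqref{weak}, choose $\psi$ with $\Div\psi=\bp^\alpha\pi$ by means of the right inverse above. Let $\mathsf w=(\xi,\xi_t,\nabla\xi,\pi)$. Together with \eqref{tang}, we obtain
\begin{equation}\label{press}
\sum_{|\alpha|\le m}\theta^{-|\alpha|}\sn{\bp^\alpha\mathsf w}_0\lesssim\theta^2\sn f_{m+2,\theta}.
\end{equation}
Away from $\Gamma$ this controls all derivatives.

\emph{Step 3: normal derivatives.} Near $\Gamma$ put $\nu=A\nabla z$, so that $|\nu|\ge c$. The constraint $A:\nabla\xi=0$ expresses $\nu\cdot\pa_z\xi$ through $\bp\xi$. The momentum equation expresses $\pa_z(\ka\pa_z\xi-\pi\nu)$ through $f_1$, $\mathsf w$ and $\bp\mathsf w$. The quantities $\nu\cdot\pa_z\xi$ and $\ka\pa_z\xi-\pi\nu$ determine $\pa_z\xi$ and $\pi$ algebraically. Therefore $\pa_z\mathsf w$ is a linear combination of $f_1$, $\mathsf w$ and $\bp\mathsf w$, with coefficients whose derivatives of order $l\le m$ are $\lesssim\theta^l$. Induction on the number of normal derivatives, starting from \eqref{press}, gives
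\[
\sn{\mathsf w}_{m,\theta}\lesssim\theta^2\sn f_{m+2,\theta}.
\]
Since $m$ is arbitrary, the solution is smooth, and \eqref{weak} implies \eqref{lin}.

\emph{Step 4: conclusion.} The reduction to $f_2=0$ costs at most three more derivatives, including the trace. So $W=(\xi,\dot q)$ satisfies $\sn W_{m,\theta}\lesssim\theta^5\sn f_{m+5,\theta}$ in general. By interpolation,
\[
\sn W_m\le\theta^m\sn W_{m,\theta}\lesssim\theta^{m+6}\sn f_{m+6,\theta}\lesssim\theta^{m+6}\sn f_0+\sn f_{m+6}.
\]
This implies \eqref{tameest}.
\end{proof}

\section{The nonlinear problem}

\subsection{Correction of the approximate solution}
Put $\cF(U)=\cR(U^a+U)-\cR(U^a)$. This is a smooth function of $U$ and its derivatives up to order two, and it vanishes at $U=0$. After differentiating it, we put one factor of each product in the weighted $L^2$ norm and the others in $L^\infty$, and interpolate. For causal $U$ with $\sn U_\ell\le\ka^3$ this gives
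\begin{equation}\label{F1}
\sn{\cF(U)}_m\lesssim\sn U_{m+\ell}.
\end{equation}
If $\sn U_{m+\ell}$ and $\sn W_{m+\ell}$ are at most $\ka^3$, Taylor's formula gives in the same way
\begin{equation}\label{F2}
\sn{L_UW}_m\lesssim\sn W_{m+\ell},\qquad \sn{\cF(U+W)-\cF(U)-L_UW}_m\lesssim\sn W_{m+\ell}^2 .
\end{equation}
The first bound is linear in $W$, so it needs no smallness of $W$.

\begin{proposition}\label{NM}
Assume \eqref{H}. There are $m_0,M_0$ with the following property. If $f$ is smooth and causal and $\epsilon=\sn f_{m_0}\le\ka^{M_0}$, then $\cF(U)=f$ has a smooth causal solution, and for every $k$
\[
\sn U_k\lesssim\epsilon^{3/4}\big(1+\sn f_{8k+\ell}\big).
\]
\end{proposition}

\begin{proof}
We use the simple form of the Nash--Moser scheme (see \cite{SR}) and keep track of $\ka$. We may assume $\epsilon>0$. Let
\[
\mu=8\ell+2,\qquad m_0=19\ell+6,\qquad \theta_0=\epsilon^{-1/\mu},\qquad \theta_{i+1}=\theta_i^{3/2}.
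\]
Starting from $U_0=0$, define
\[
e_i=f-\cF(U_i),\qquad W_i=L_{U_i}^{-1}e_i,\qquad U_{i+1}=U_i+S_{\theta_i}W_i .
\]
We claim that $\sn{e_i}_\ell\le\theta_i^{-\mu}$ and $\sn{U_i}_{2\ell}\le\ka^3$. This holds for $i=0$. Suppose that it holds up to $i$. By \eqref{tameest} and \eqref{smooth},
\[
\sn{W_i}_0\lesssim\theta_i^{-\mu},\qquad \sn{S_{\theta_i}W_i}_{2\ell}\lesssim\theta_i^{2\ell-\mu}.
\]
Summing, we get $\sn{U_{i+1}}_{2\ell}\le\ka^3$ if $M_0$ is large.

Put $E_i(m)=1+\sn f_{m+\ell}+\sn{U_i}_{m+2\ell}$. By \eqref{tameest}, \eqref{F1} and \eqref{smooth},
\[
\sn{W_i}_m\lesssim E_i(m),\qquad E_{i+1}(m)\lesssim\theta_i^{2\ell}E_i(m).
\]
We have $\theta_i\ge\ka^{-(3/2)^i}$, so the last implicit constant is at most $\theta_i$ after a number of steps that depends only on $m$. Since $\prod_{l<i}\theta_l\le\theta_i^2$, it follows that
\begin{equation}\label{high}
\sn{W_i}_m\lesssim\theta_i^{4\ell+2}E_0(m).
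\end{equation}
The error $e_{i+1}$ is $L_{U_i}(W_i-S_{\theta_i}W_i)$ minus the quadratic remainder. Using \eqref{F2}, and \eqref{high} with $m=m_0-\ell$, we obtain
\[
\sn{e_{i+1}}_\ell\lesssim\theta_i^{2\ell-m}\theta_i^{4\ell+2}+\theta_i^{4\ell-2\mu}=2\theta_i^{-1}\theta_{i+1}^{-\mu}.
\]
For large $M_0$ the factor $\theta_i^{-1}$ absorbs the constant. This proves the claim.

Interpolation between the orders $0$ and $8k$ now gives $\sn{W_i}_k\lesssim\theta_i^{-3\mu/4}E_0(8k)$. So $U_i$ converges in every norm to a solution with the stated bound.
\end{proof}

In what follows, let
\[
f^0=-\chi_0(t/\delta)\cR(U^a),
\]
where $\chi_0$ is smooth, vanishes near $-1$ and equals $1$ on $[0,\infty)$. This function is causal for $t_1=-\delta$. If $\cF(U)=f^0$ for $t\ge0$, then $U^a+U$ solves \eqref{lag} for $t\ge0$.

\subsection{The vanishing shear modulus limit}

\begin{proof}[Proof of Theorem \ref{main}]
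Condition \eqref{H} holds with a constant $\Lambda$. Take any formal solution and apply Proposition \ref{NM} on $[-\delta,T]$ with $f=f^0$. By \eqref{res}, the solution $U$ is $O(\ka^\infty)$. The values of $U^a+U$ at $t=0$ form an admissible family.

Given an arbitrary admissible family, take $U^a$ with the Taylor series determined by the data. Apply Proposition \ref{NM} on $[0,T]$ with $f=-\cR(U^a)$. Then $U^a+U$ solves \eqref{lag} and has the given data. Since $U=O(\ka^\infty)$, it has the expansion \eqref{exp}, and the argument at the end of Section 5 shows that $\eta^\ka(t)$ is an embedding.

Let $U^a+U+W$ be another smooth solution with the same data. By Lemma \ref{jets}, $W$ is causal. Suppose that $W=0$ up to a time $t'<T$, and work on $I=[0,t'+h]$ with $\ka$ fixed. Every norm of $W$ tends to zero with $h$. By \eqref{tameest}, \eqref{F2} and interpolation,
\[
\sn W_0\lesssim\sn{L_UW}_\ell\lesssim\sn W_{2\ell}^2\lesssim\sn W_0\sn W_{4\ell}.
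\]
So $W=0$ on $I$ for small $h$. This proves uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rate}]
For $k=1$, \eqref{p1} gives $n\cdot Y_1=0$ and $Q_1=-X_{tt}\cdot Y_1=\nabla p\cdot Y_1$. Then \eqref{p2} and \eqref{p3} become \eqref{Y1}. The variation $(Y_1,Q_1)$ has $\xi_n=0$ and $\pi=0$, so it contributes nothing to the boundary source in \eqref{p4}. Thus $f^{(1)}=0$, and the first construction in Proposition \ref{formal} can be made with $X_1=0$.

The assumption on the data says that $X_1=\pa_tX_1=0$ at $t=0$. The Taylor series of $(X_1,P_1)$ then vanishes, and $X_1=0$ by Lemma \ref{lineul}. Consequently
\[
\eta^\ka=X+\delta Y_1+O(\delta^2),\qquad \eta^\ka_t=X_t+\delta\pa_tY_1+O(\delta^2),\qquad \nabla\eta^\ka=\nabla X-\pa_ZY_1\otimes N+O(\delta).
\]
The vector $Y_1$ is tangent to the surface, and a nonzero layer profile has $L^2(\Omega)$ norm comparable to $\delta^{1/2}$. By \eqref{Y1}, $Y_1\not\equiv0$ unless $\Pi\pa_NX\equiv0$. All the assertions follow.
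\end{proof}

\subsection{Instability beyond the threshold}

\begin{proof}[Proof of Theorem \ref{inst}]
Take any formal solution and put $t_1=-\delta$. Let $-\Lambda_0^2$ be the infimum of $\fa(t_1;\zeta,\zeta)$ over $\zeta\in V$ with $\|G(t_1)\zeta\|=1$. By Proposition \ref{garding}(ii) and Rellich's theorem, it is attained at some $\zeta_0$. Moreover $c\le\delta\Lambda_0\le C$, $\|\zeta_0\|_V\le C\Lambda_0$, and
\begin{equation}\label{eig}
\fa(t_1;\psi,\zeta_0)=-\Lambda_0^2\big(G(t_1)\psi,G(t_1)\zeta_0\big)\qquad(\psi\in V).
\end{equation}

Choose $n_\ka\to\infty$ with $n_\ka\le|\log\ka|$, so slowly that $\ka^{-n_\ka}\cR(U^a)=O(\ka^\infty)$. Define $\tau$ by $e^{\Lambda_0\tau}=\ka^{-n_\ka}$, and put $T_\ka=t_2=t_1+\tau$. Then $\delta\ll\tau\le C\delta|\log\ka|^2$, so $\Lambda_0\tau^2\to0$.

At $t_1$ we have $\|\zeta\|_V^2\le C(\fa(\zeta,\zeta)+2\Lambda_0^2\|G\zeta\|^2)$. Since $\fa_t$ and $G_t$ are bounded, it follows that $\fa(\zeta,\zeta)\ge-\Lambda^2\|G\zeta\|^2$ on $I$, with $\Lambda=(1+C\tau)\Lambda_0$. Together with Proposition \ref{garding}(ii), this gives \eqref{H}. Also $e^{\Lambda\tau}\le2\ka^{-n_\ka}$, so every norm $\sn{f^0}_m$ is smaller than any power of $\ka$.

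\emph{The linear response.} Since $\|G(t_1)\zeta_0\|_{H^1}\lesssim1$, mollification gives a smooth $g_0$ with $\|g_0-G(t_1)\zeta_0\|\to0$ and $\|g_0\|_{H^m}\lesssim1$ for all $m$. Fix a nonzero $\chi_1\ge0$ in $C_c^\infty(-1,0)$, and let
\[
g=(g_1,0,0),\qquad g_1=e^{-\Lambda\tau}\chi_1(t/\delta)g_0 .
\]
Then $\sn g_m\lesssim1$ for all $m$. Let $(G\zeta,\dot q)$ be the solution of $\cR'(U^a)(G\zeta,\dot q)=g$. By \eqref{energy}, $\cN(\zeta)(t)\le C\delta e^{\Lambda(t-t_2)}$.

Put $y=(G\zeta_t+\Lambda_0G\zeta,\,G\zeta_0)$. Taking $\psi=\zeta_0$ in \eqref{weak} and using \eqref{eig}, we find
\[
y'=\Lambda_0y+(g_1,G\zeta_0)+O\big((1+\tau\Lambda_0)\cN(\zeta)\big).
\]
Here $(g_1,G\zeta_0)=(1+o(1))e^{-\Lambda\tau}\chi_1(t/\delta)$. By Duhamel's formula,
\[
y(t_2)\ge c\delta-C\delta\tau(1+\tau\Lambda_0)\ge c\delta/2 .
\]
Since $\Lambda_0\le C/\delta$, the displacement $\xi=G\zeta$ satisfies
\begin{equation}\label{lower}
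\|\xi(t_2)\|+\|\xi_t(t_2)\|\ge c\ka .
\end{equation}

\emph{The nonlinear solutions.} Fix a large $M_1$. Let $U$ and $\hat U$ be given by Proposition \ref{NM} for the sources $f^0$ and $f^0+\ka^{M_1}g$. As $g=0$ for $t\ge0$, both $U^a+U$ and $U^a+\hat U$ solve \eqref{lag} on $[0,T_\ka]$. We have $U=O(\ka^\infty)$ and $\sn{\hat U}_k\lesssim\ka^{3M_1/4}$, with implicit exponents independent of $M_1$. For $t\le0$ the weight is at least $c\ka^{-n_\ka}$, so $\hat U=O(\ka^\infty)$ there. The two families of data at $t=0$ are therefore admissible and have the same expansion.

Finally, \eqref{tameest} and \eqref{F2} give
\[
\sn{\hat U-\ka^{M_1}(\xi,\dot q)}_2\lesssim\sn{f^0}_{2+\ell}+\sn{\hat U}_{2+2\ell}^2\lesssim\ka^{3M_1/2}.
\]
This norm controls the $L^2$ traces at $t_2$ of a function and of its time derivative. For large $M_1$, \eqref{lower} shows that the two solutions differ at $T_\ka$ by at least $c\ka^{M_1+1}$. We take $M=M_1+2$.
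\end{proof}

\end{document}
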